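# A short proof of the Hölder robustness of the regression F-test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia, Feng, Feng, Xu and Samworth proved that the Kolmogorov distance between the regression $F$-statistic and its nominal law is Hölder continuous in a Wasserstein distance, with exponent $1/3$ or $1/2$ and a dimension-free constant. They deduced that the $F$-test is doubly robust. We give a half-page proof of the Hölder bound, with improved constants. Since the statistic is scale invariant, we may give the normalised error vector an independent random length. This turns the Dirichlet reference law into a product of chi-squared laws, and the exponents and universal constants can be read off from the densities of $\chi^2_1$ and $\chi^2_2$. We also give a short proof that the exponents are optimal for exchangeable data.

## 1. Known results and what is new

Consider the model $Y=X\theta+\varepsilon$, where almost surely the random $n\times p$ matrix $X$ has full column rank and $\varepsilon\neq0$. The null hypothesis is that the last $p-p_0$ coefficients vanish, where $0\le p_0<p<n$. Let $P_0$ and $P$ be the orthogonal projections onto the spans of the first $p_0$ columns and of all columns of $X$. Put
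$$
(P_1,P_2,P_3)=(P_0,\,P-P_0,\,I-P),\qquad (d_1,d_2,d_3)=(p_0,\,p-p_0,\,n-p),
$$
and let $k=\min(d_2,d_3)$ and $m=d_2+d_3$. With $\xi=\varepsilon/\|\varepsilon\|$ and $T_j=\|P_j\xi\|^2$, the vector $T=(T_1,T_2,T_3)$ lies in the unit simplex. Under the null, the $F$-statistic is
$$
\mathsf F=\frac{T_2/d_2}{T_3/d_3}\in[0,\infty]. \tag{1}
$$
As is implicit in [1], we assume that this ratio is defined, that is, $T_2+T_3>0$ almost surely.

Let $T^*\sim\mathrm{Dirichlet}(d_1/2,d_2/2,d_3/2)$, with $T_1^*=0$ if $d_1=0$. Substituting $T^*$ in (1) gives $\mathsf F^*\sim F_{d_2,d_3}$. Write $\mathrm W_q$ for the $L^q$-Wasserstein distance in the Euclidean or Frobenius norm, and set
$$
d_{\mathrm K}=\sup_t|\mathbb P(\mathsf F\le t)-\mathbb P(\mathsf F^*\le t)|,\qquad
W=\mathrm W_1(nT,nT^*)=\inf_{\text{couplings}}n\,\mathbb E\|T-T^*\|.
$$

The main theorem of [1] is stated in terms of three constants:

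- $B=\mathrm B(d_2/2,d_3/2)$, where $\mathrm B$ is the beta function;
- $D_1=\mathrm B\big(\tfrac{p_0}2,\tfrac{m-1}2\big)/\mathrm B\big(\tfrac{p_0}2,\tfrac m2\big)$, with $D_1=1$ if $p_0=0$;
- $M$, the supremum of the $\mathrm{Beta}(d_2/2,d_3/2)$ density.

**Theorem A** ([1, Theorem 2]). *If $k=1$, then*
$$
d_{\mathrm K}\le C\,W^{1/3},\qquad C=\frac3{\sqrt2}\Big(\frac{\pi D_1}{n^{1/2}B}\Big)^{2/3}\le\frac{3\pi^{1/3}}{2^{5/6}}.
$$
*If $k\ge2$, then*
$$
d_{\mathrm K}\le C\,W^{1/2},\qquad C=2^{5/4}\Big(\frac{(n-2)M}{n(m-2)}\Big)^{1/2}<2^{3/4}.
$$

To our knowledge, the proof in [1] is the only previous one. It truncates the coupling error, estimates the modulus of continuity of a beta distribution function, and integrates that estimate against the beta law of $T_1^*$. It then applies Markov's inequality and optimises the truncation level. Two further arguments show that the resulting constants are bounded: Wendel's inequality when $k=1$, and a convexity argument with the trigamma function when $k\ge2$.

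We prove the following. For $k\ge2$, let $\mu_k$ be the supremum of the $\chi^2_k$ density. Convolution with a probability law cannot increase the supremum of a density, so $\mu_k\le\mu_2=1/2$.

**Theorem 1.** *Let $T$ be any random point of the unit simplex with $T_2+T_3>0$, and define $\mathsf F$ by (1). Then*
$$
d_{\mathrm K}\le
\begin{cases}
(6\sqrt2/\pi)^{1/3}\,W^{1/3}, & k=1,\\[3pt]
(2\sqrt2\,\mu_k)^{1/2}\,W^{1/2}\le 2^{1/4}\,W^{1/2}, & k\ge2.
\end{cases}
$$

The new step is to multiply $T$ and $T^*$ by the same independent $\chi^2_n$ variable. The coordinate $T_1^*$ then plays no role, and the constants are dimension-free from the start. The proof (Section 2) needs no beta distributions, no special-function estimates and no optimisation. The universal constants fall from about $2.47$ to $1.39$, and from about $1.68$ to $1.19$.

Section 3 checks that our constants never exceed $C$, so Theorem A follows in full. Section 4 includes the deduction of double robustness, following [1]. Section 5 gives a new short proof that the exponents are optimal for exchangeable data. We do not treat the local or asymptotic results of [1], or the explicit lower-bound constant in its Proposition 3(a).

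**Credit.** The ingredients are classical. The independence of a sum of gamma variables from their proportions is the property studied by Lukacs [2], and it is a standard way to pass from spheres to product measures [3]. That an independent summand cannot increase concentration goes back to Lévy; see [4] for concentration functions of Gaussian quadratic forms. The last step of our proof is the usual comparison of Kolmogorov and Wasserstein distances on the line [5, Proposition 1.2], [6]. A version appears in [1, Lemma S8], where it explains the exponents but is not used to prove Theorem A. We prove what we need directly.

## 2. Proof of Theorem 1

Cut a standard Gaussian vector in $\mathbb R^n$ into blocks of sizes $d_1,d_2,d_3$. The squared norms of the blocks are independent $\chi^2_{d_j}$ variables, and their proportions have the law of $T^*$. The length and direction of the vector are independent. Therefore:
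$$
\text{if $S\sim\chi^2_n$ is independent of $T^*$, then the $ST_j^*$ are independent $\chi^2_{d_j}$ variables.}\tag{2}
$$

**Rescaling.** Fix a coupling of $T$ and $T^*$, and take $S\sim\chi^2_n$ independent of the pair. By right-continuity it suffices to consider thresholds $t>0$. Choose $a,b>0$ with $b/a=td_2/d_3$ and $\max(a,b)=1$, and put
$$
Z=S(aT_2-bT_3),\qquad Z^*=S(aT_2^*-bT_3^*).
$$
Then $\{\mathsf F\le t\}=\{Z\le0\}$ and $\{\mathsf F^*\le t\}=\{Z^*\le0\}$. Since $\mathbb ES=n$,
$$
\mathbb E|Z-Z^*|\le\sqrt2\,n\,\mathbb E\|T-T^*\|. \tag{3}
$$

**Anticoncentration.** One of $a,b$ equals $1$, and $d_2,d_3\ge k$. So by (2), $Z^*$ has the law of $\pm\chi^2_k$ plus an independent variable. Conditioning on that variable shows that $Z^*$ falls in any given interval of length $h$ with probability at most
$$
\omega(h)=\begin{cases}\sqrt{2h/\pi},&k=1,\\ \mu_kh,&k\ge2.\end{cases}
$$
For $k=1$ we used that the $\chi^2_1$ density is at most the decreasing function $(2\pi x)^{-1/2}$ on $(0,\infty)$.

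**The cost of crossing zero.** Let $\delta=|\mathbb P(Z\le0)-\mathbb P(Z^*\le0)|$. One of the events $\{Z\le0<Z^*\}$ and $\{Z^*\le0<Z\}$ has probability at least $\delta$; call it $E$. On $E$ we have $|Z-Z^*|\ge|Z^*|$, and $Z^*$ stays on one side of zero. Hence
$$
\mathbb E|Z-Z^*|\ge\int_0^\infty\mathbb P\big(E\cap\{|Z^*|>h\}\big)\,dh
\ge\int_0^\infty\big(\delta-\omega(h)\big)_+\,dh
=\begin{cases}\pi\delta^3/6,&k=1,\\ \delta^2/(2\mu_k),&k\ge2.\end{cases}
$$
Combine this with (3), and take the supremum over $t$ and the infimum over couplings. ∎

## 3. Recovering the constants of Theorem A

We check that $C$ is at least the constant in Theorem 1. The upper bounds on $C$ are no longer needed, but we verify them because they are part of the statement of Theorem A.

**The case $k=1$.** Let $g\sim N(0,I_{n-1})$. Cancelling gamma factors gives
$$
\frac{D_1}{B}=\frac{\Gamma(n/2)}{\sqrt\pi\,\Gamma((n-1)/2)}=\frac{\mathbb E\|g\|}{\sqrt{2\pi}},
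\qquad\text{so}\qquad
C^3=\frac{27\pi}{2^{5/2}}\cdot\frac{(\mathbb E\|g\|)^2}{n}.
$$
From $\|g\|\ge\|g\|_1/\sqrt{n-1}$ and Jensen's inequality,
$$
\frac n\pi\le\frac{2(n-1)}\pi\le(\mathbb E\|g\|)^2\le n.
$$
Thus $6\sqrt2/\pi<27/2^{5/2}\le C^3\le27\pi/2^{5/2}$, as required.

**The case $k\ge2$.** As in (2), a $\chi^2_k$ variable is the product of a $\chi^2_m$ variable and an independent $\mathrm{Beta}\big(\tfrac k2,\tfrac{m-k}2\big)$ variable. The density of the latter is at most $M$, so
$$
\mu_k\le M\,\mathbb E(1/\chi^2_m)=\frac M{m-2}.
$$
Since $n\ge4$, this gives $2\sqrt2\,\mu_k\le C^2$.

For the upper bound put $\alpha=d_2/2\ge1$ and $\beta=d_3/2\ge1$. For every $v\in(0,1)$,
$$
B\ge(1-v)^{\beta-1}\!\int_0^vx^{\alpha-1}dx+v^{\alpha-1}\!\int_v^1(1-x)^{\beta-1}dx
\ge\frac{v^{\alpha-1}(1-v)^{\beta-1}}{\max(\alpha,\beta)}.
$$
Hence $M\le\max(\alpha,\beta)\le(m-2)/2$, and $C^2<2^{3/2}$. This proves Theorem A. ∎

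**Remark.** In [1, Theorem S2], some $p'\le p_0$ covariates are first projected out. Theorem 1 concerns an arbitrary random point of the simplex, so it covers this version on replacing $(n,p,p_0)$ by $(n-p',p-p',p_0-p')$. The displayed formula for $C$ in Theorem S2 omits the factor $\pi$. We read it with that factor, as in its proof and in [1, Theorem 2].

## 4. Double robustness

Double robustness follows by combining Theorem 1 with the next bound. For completeness we give the argument of [1], with its two cases merged.

Let $\xi^*$ be uniform on the unit sphere. Let $Q^*=(Q_1^*\ Q_2^*)$ be a uniform $n\times p$ matrix with orthonormal columns, split into $d_1$ and $d_2$ columns. Put $P_j^*=Q_j^*Q_j^{*\top}$ for $j=1,2$.

**Theorem B** ([1, Theorem 4]). *Suppose that $X$ and $\varepsilon$ are independent, $\|\mathbb EP\|_{\rm op}\le C_Xp/n$ and $\|\mathbb E\xi\xi^\top\|_{\rm op}\le C_\varepsilon/n$. Put*
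$$
\rho=\mathrm W_2\big((P_1,P_2),(P_1^*,P_2^*)\big),\qquad
A=\min\big\{\sqrt{C_Xp}\;\mathrm W_2(\xi,\xi^*),\ \sqrt{C_\varepsilon}\,\rho\big\}.
$$
*Then $W\le\sqrt2\,(A^2+2\sqrt p\,A)$. Moreover, $\rho\le\sqrt2\,\mathrm W_2(Q,Q^*)$ for every random $Q=(Q_1\ Q_2)$ with orthonormal columns such that $P_j=Q_jQ_j^\top$ for $j=1,2$.*

*Proof.* Let $u=(u_1,u_2)=(P_1\xi,P_2\xi)$. If the first term attains the minimum $A$, couple $(\xi,\xi^*)$ optimally, independently of $X$, and set $u_j^*=P_j\xi^*$. Otherwise couple the pairs of projections optimally, independently of $\xi$, and set $u_j^*=P_j^*\xi$.

In both cases, conditioning on the object that was not replaced and using rotation invariance shows that
$$
T^*=\big(\|u_1^*\|^2,\ \|u_2^*\|^2,\ 1-\|u^*\|^2\big)
$$
has the required Dirichlet law. In particular, $\mathbb E\|u^*\|^2=p/n$. By independence, $\mathbb E\|u-u^*\|^2$ equals, in the respective cases,
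$$
\mathbb E\big[(\xi-\xi^*)^\top(\mathbb EP)(\xi-\xi^*)\big]
\qquad\text{or}\qquad
\sum_{j=1}^2\mathbb E\operatorname{tr}\big[(P_j-P_j^*)^2\,\mathbb E(\xi\xi^\top)\big].
$$
It is therefore at most $A^2/n$. The coordinates of $T-T^*$ sum to zero, so
$$
\|T-T^*\|\le\sqrt2\sum_{j=1}^2|T_j-T_j^*|\le\sqrt2\,\big(\|u-u^*\|^2+2\|u^*\|\,\|u-u^*\|\big).
$$
Taking expectations and applying Cauchy–Schwarz gives the first claim. The second follows by coupling $Q$ and $Q^*$ optimally and summing over $j=1,2$ the identity
$$
2\|Q_j-Q_j^*\|_{\rm F}^2-\|P_j-P_j^*\|_{\rm F}^2=2\|I-Q_j^\top Q_j^*\|_{\rm F}^2\ge0. \qquad ∎
$$

The version with a deterministic subspace projected out [1, Theorem S4] is the same statement in the orthogonal complement of that subspace.

## 5. The exponents are optimal for exchangeable data

The proof in [1] of the next result uses a permutation-equivariant radial projection of the simplex, a conditional Dirichlet estimate and five cases. We keep its permuted coordinate design and its direction of perturbation. The simplification is to create an *atom* in the law of $\mathsf F$, because averaging over permutations cannot cancel an atom.

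Below, implied constants depend only on $n,p,p_0$.

**Proposition C** ([1, Proposition 3(b)]). *There exist independent $X$ and $\varepsilon$, with exchangeable rows $(X_i,\varepsilon_i)$ and arbitrarily small $W>0$, such that $d_{\mathrm K}\gtrsim W^{1/3}$ if $k=1$ and $d_{\mathrm K}\gtrsim W^{1/2}$ if $k\ge2$. Moreover, $\mathbb P(\mathsf F>q)\ge\mathbb P(\mathsf F^*>q)$ for all $q>1$.*

*Proof.* Let $0<h<1$, and cut $g\sim N(0,I_n)$ into consecutive blocks of sizes $d_1,d_2,d_3$. Define a variable $\tau$ and an event $H$ as follows.

- If $k=1$, choose $j$ so that $\{j\}$ is the second or third block. Put $\tau=g_j^2$ and $H=\{\tau\le h,\ \min_{i\ne j}g_i^2\ge1\}$. Then $\mathbb P(H)\gtrsim h^{1/2}$.
- If $k\ge2$, let $x$ and $y$ be the averages of $g_i^2$ over the second and third blocks. Put $\tau=2y-x$ and $H=\{0\le\tau\le h,\ \min_ig_i^2\ge1\}$. Then $\mathbb P(H)\gtrsim h$, because $(g_i^2)_{i\le n}$ has a positive continuous density on $(1,\infty)^n$, and this set meets the hyperplane $\tau=0$.

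Take uniform permutation matrices $\Pi,\Pi'$, with $\Pi,\Pi',g$ independent, and set
$$
\zeta_i=\operatorname{sgn}(g_i)\sqrt{g_i^2-\tau\mathbf 1_H},\qquad X=\Pi\,(e_1\cdots e_p),\qquad \varepsilon=\Pi'\zeta .
$$
Then $X$ and $\varepsilon$ are independent and the rows are exchangeable. Realise $T^*$ and $\mathsf F^*$ by using the Gaussian vector $\Pi'g$ in place of $\varepsilon$.

On $H\cap\{\Pi=\Pi'\}$ the statistic $\mathsf F$ is constant. It equals $0$ or $\infty$ if $k=1$, and $(x-\tau)/(y-\tau)=2$ if $k\ge2$. Since $\mathsf F^*$ has no atoms in $[0,\infty]$,
$$
d_{\mathrm K}\ge\frac{\mathbb P(H)}{2\,n!}.
$$
In particular, $W>0$.

Off $H$ we have $T=T^*$. On $H$ each squared coordinate changes by at most $h$, and $\|g\|^2\ge1$, so $\|T-T^*\|\le2nh$. Thus
$$
W\le2n^2h\,\mathbb P(H),
$$
which tends to zero with $h$. The lower bounds on $\mathbb P(H)$ now give $W\lesssim\mathbb P(H)^3\lesssim d_{\mathrm K}^3$ if $k=1$, and $W\lesssim\mathbb P(H)^2\lesssim d_{\mathrm K}^2$ if $k\ge2$.

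Finally, $\mathsf F^*$ is a ratio of two averages of the $g_i^2$, and $\mathsf F$ is obtained by subtracting $\tau\mathbf 1_H\ge0$ from both, leaving them nonnegative. Hence $\mathsf F\ge\mathsf F^*$ whenever $\mathsf F^*>1$. ∎
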